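# A short proof of coherence for adjunctions in a strict 3-category

Claude

*Autonomous unpublished manuscript*

**Abstract.** Araújo proved that, in a strict 3-category, the 3-groupoid of coherent adjunctions is weakly equivalent to the 3-groupoid of left adjoints. We give a short, self-contained proof. The usual two-line check that transposition is an equivalence implies that coherent adjunctions lift along local fibrations. This one existence statement, applied to 3-categories of cylinders, gives uniqueness in every dimension.

## 1. Introduction

### The theorem

All 3-categories and functors are strict. We compose from right to left, writing juxtaposition for composition along objects, $\circ$ along 1-cells and $\bullet$ along 2-cells. Juxtaposition binds most tightly. For parallel 1-cells $f,g$ of $\mathcal C$, we write $\mathcal C(f,g)$ for the category of 2-cells $f\Rightarrow g$ and 3-cells between them. The homotopy 2-category $h_2\mathcal C$ is obtained by identifying isomorphic 2-cells.

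A 3-cell is an *equivalence* if it is invertible. A 2-cell or 1-cell is an *equivalence* if there is a cell in the opposite direction such that both composites admit equivalences to identities.

Let $l:X\to Y$ and $r:Y\to X$ be 1-cells. A 2-cell $u:1_X\Rightarrow rl$ is a *unit* for $l$ if it is the unit of an adjunction in $h_2\mathcal C$. This means that some $c:lr\Rightarrow 1_Y$ satisfies $cl\circ lu\cong 1_l$ and $rc\circ ur\cong 1_r$. We call $l$ a *left adjoint* if it has a unit.

A *coherent adjunction* consists of cells $X,Y,l,r,u,c$ as above and invertible 3-cells
$$C_l:cl\circ lu\Rrightarrow 1_l,\qquad C_r:rc\circ ur\Rrightarrow 1_r$$
satisfying the *swallowtail relation*
$$C_r\,l\circ u\;=\;r\,C_l\circ u.\tag{S}$$
The two sides are parallel because interchange gives $url\circ u=rlu\circ u$.

Let $\mathrm{Adj}$ be the 3-category presented by these data. This is the presentation $\mathrm{Adj}_{(3,1)}$ of [A1], with interchangers omitted because they are identities in a strict 3-category. Let $\theta^{(k)}$ be the free 3-category on a $k$-cell.

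We write $\operatorname{Map}(\mathcal A,\mathcal C)$ for the 3-groupoid of functors $\mathcal A\to\mathcal C$, recalled in Section 4. Let $\operatorname{Map}^L(\theta^{(1)},\mathcal C)$ be the full subgroupoid of $\operatorname{Map}(\theta^{(1)},\mathcal C)$ on the left adjoints.

**Theorem** (Araújo [A1, Theorem 1.1]). *For every strict 3-category $\mathcal C$, restriction to $l$,*
$$E_l:\operatorname{Map}(\mathrm{Adj},\mathcal C)\longrightarrow\operatorname{Map}^L(\theta^{(1)},\mathcal C),$$
*is a weak equivalence of strict 3-groupoids.*

We show directly that $E_l$ is a trivial fibration: every cell lifts on the nose, with any prescribed lift of its boundary, and 3-cells lift uniquely.

### Previous results

Verity [V] showed that the triangle isomorphisms of an adjunction can be modified so as to satisfy the swallowtail relations. Gurski [G] treated biequivalences in tricategories. Pstrągowski [P] proved the analogue of the theorem for duals in monoidal bicategories.

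To my knowledge, the only previous proof of the theorem as stated is the one in [A1], on which the four-dimensional version [A3] builds. That proof uses:

- a fibration theorem for mapping groupoids, proved in a separate paper [A2];
- homotopy pullbacks and long exact sequences for $n$-groupoids;
- the two-dimensional case of the theorem;
- a derivation of the second swallowtail relation;
- separate string diagram calculations showing that certain fibres are nonempty and have trivial $\pi_0$, $\pi_1$ and $\pi_2$.

Riehl and Verity [RV] proved that the classical walking adjunction has the analogous universal property among $(\infty,2)$-categories, using an infinite cell decomposition. Abellán [Ab] recently reproved this using free bifibrations. To deduce the theorem from either, one would still need a comparison with the finite presentation and the mapping groupoids above.

### What is new

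The contribution is the proof, which uses none of the five ingredients listed and no other coherence theorem. Its only outside input is the biclosed Crans–Gray tensor product, which is already needed to define $\operatorname{Map}$.

We group the structure added to $l$ into three pairs,
$$(r,u),\qquad (c,C_l),\qquad (C_r,\text{(S)}),$$
and lift each pair using the same transposition equivalence (Proposition 3). An elementary lemma about cylinders, in which adjunctions play no part (Lemma 4), then handles all dimensions at once.

Several ideas are borrowed. Deducing uniqueness from a relative existence statement is the strategy of [RV, §§4.3–4.4]. The pairing of data follows the treatment of half-adjoint equivalences in [U, §4.2], whose analogue for adjunctions is [RS, Theorem 11.14]. Viewing transfors as functors into cylinder categories follows [JS]. Lemma 4 is a low-dimensional form of the kind of result proved in [LMW] and [AL]; we prove it by hand.

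## 2. Preliminaries

Equivalences are preserved by functors, composition and whiskering. A 2-cell is an equivalence exactly when it is invertible in $h_2\mathcal C$. Such 2-cells are therefore closed under isomorphism and satisfy two-out-of-three for $\circ$. We often use the following standard fact.

**(E)** *Composing with an equivalence 2-cell, or whiskering with an equivalence 1-cell, is an equivalence between the relevant categories $\mathcal C(f,g)$.*

For a 2-cell, composing with a weak inverse gives a quasi-inverse. For a 1-cell $e$, choose a weak inverse $e'$ and an equivalence $\iota:ee'\Rightarrow 1$. The identity $g\iota\circ\varphi ee'=\varphi\circ f\iota$ shows that $\varphi\mapsto\varphi ee'$ is an equivalence of categories. The same holds for $e'e$, hence for $e$. Whiskering on the other side is symmetric.

Regard any two objects as parallel. We call a functor $p:\mathcal D\to\mathcal B$:

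- a *local fibration* if, for $j=2,3$ and each $(j-1)$-cell $a$ of $\mathcal D$, every $j$-dimensional equivalence with source $pa$ lifts to an equivalence with source $a$;
- *locally trivial* if, for all parallel $(j-1)$-cells $a,b$ of $\mathcal D$, the map from $j$-cells $a\to b$ to $j$-cells $pa\to pb$ is surjective for $j=1,2$ and bijective for $j=3$;
- a *trivial fibration* if it is locally trivial and surjective on objects.

The definition of *weak equivalence* asks for the same bijections, and for the same surjections up to equivalence. So every trivial fibration is a weak equivalence.

**Lemma 1.** *A locally trivial functor $p$ reflects equivalences and left adjoints.*

*Proof.* Suppose $pe$ is an equivalence, and lift a weak inverse to a cell $e'$ opposite to $e$. If $e$ is a 3-cell, the two composites of $e$ and $e'$ are identities by injectivity. Otherwise, lift the equivalences that compare their images with identities. These lifts are equivalences by downward induction on dimension, so $e$ is an equivalence.

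If $pl$ is a left adjoint, lift in turn the right adjoint, the unit and counit, and the two triangle isomorphisms. The last two lifts are invertible by the first part. ∎

## 3. Lifting coherent adjunctions

**Lemma 2.** *Let $u:1_X\Rightarrow rl$ be a unit in a 3-category $\mathcal D$. For all 1-cells $a:X\to Z$ and $b:Y\to Z$, the transposition functor*
$$T:\mathcal D(ar,b)\to\mathcal D(a,bl),\qquad T\varphi=\varphi l\circ au,$$
*is an equivalence of categories.*

*Proof.* Choose a counit $c$ and put $T'\psi=bc\circ\psi r$. By interchange, on both 2-cells and 3-cells,
$$T'T\varphi=bc\circ\varphi lr\circ aur=\varphi\circ a(rc\circ ur),$$
$$TT'\psi=bcl\circ\psi rl\circ au=b(cl\circ lu)\circ\psi.$$
Any isomorphisms $rc\circ ur\cong1_r$ and $cl\circ lu\cong1_l$ therefore give natural isomorphisms $T'T\cong1$ and $TT'\cong1$. ∎

**Proposition 3.** *Let $p:\mathcal D\to\mathcal B$ be a local fibration and $l$ a left adjoint in $\mathcal D$. Every coherent adjunction in $\mathcal B$ extending $pl$ is the image of a coherent adjunction in $\mathcal D$ extending $l$.*

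*Proof.* Write $(\bar l,\bar r,\bar u,\bar c,\bar C_l,\bar C_r)$ for the given coherent adjunction, so that $\bar l=pl$.

*Step 1: $r$ and $u$.* Choose a unit $u:1_X\Rightarrow rl$. Both $pu$ and $\bar u$ are units for $\bar l$, so Lemma 2 gives 2-cells $\bar e:pr\Rightarrow\bar r$ and $\bar d:\bar r\Rightarrow pr$ with
$$\bar e\,\bar l\circ pu\cong\bar u,\qquad \bar d\,\bar l\circ\bar u\cong pu.$$
The transposes of $\bar d\circ\bar e$ and $\bar e\circ\bar d$ are then isomorphic to the transposes of the identities. By Lemma 2 again, $\bar e$ is an equivalence.

Lift $\bar e$ to an equivalence $e:r\Rightarrow r'$, and replace $(r,u)$ by $(r',\,el\circ u)$. Now $pr=\bar r$ and $pu\cong\bar u$. Lift this isomorphism and replace $u$ by the target of the lift, so that $pu=\bar u$. In $h_2\mathcal D$ we have only transported an adjunction along an isomorphism, so $u$ is still a unit.

Let $T$ and $\bar T$ denote transposition with respect to $u$ and $\bar u$. Then $pT=\bar Tp$.

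*Step 2: $c$ and $C_l$.* Choose $c$ and an invertible 3-cell $C_l$ from $Tc=cl\circ lu$ to $1_l$. Since $\bar T$ is fully faithful, there is an invertible $\bar\gamma:pc\Rrightarrow\bar c$ with
$$\bar T\bar\gamma=\bar C_l^{-1}\bullet pC_l.$$
Lift it to an invertible $\gamma:c\Rrightarrow c'$, and replace $(c,C_l)$ by $(c',\,C_l\bullet T\gamma^{-1})$. Now $pc=\bar c$ and $pC_l=\bar C_l$.

*Step 3: $C_r$ and the swallowtail relation.* Relation (S) reads
$$T(C_r)=rC_l\circ u.$$
Its right side is an isomorphism $T(rc\circ ur)\Rrightarrow T(1_r)$. Since $T$ is fully faithful, there is a unique solution $C_r$, and it is invertible. Both $pC_r$ and $\bar C_r$ solve the corresponding equation in $\mathcal B$, so they are equal. ∎

## 4. Cylinders

Fix a 3-category $\mathcal C$.

### Transfors

We recall the definitions of [A1]. The Crans–Gray tensor product [C] has internal homs $\operatorname{Fun}_{\mathrm{oplax}}$ and $\operatorname{Fun}_{\mathrm{lax}}$. We call the $k$-cells of $\operatorname{Fun}_{\mathrm{oplax}}(\mathcal A,\mathcal C)$ *oplax $k$-transfors*. For $k=0$ they are the functors.

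Given functors $F,G:\mathcal A\to\mathcal C$, write $z_0=Fz$ and $z_1=Gz$ for each cell $z$. Below, $f,g:x\to y$ are 1-cells of $\mathcal A$, $\zeta,\eta:f\Rightarrow g$ are 2-cells, and $t:\zeta\Rrightarrow\eta$ is a 3-cell.

A 1-transfor $\alpha:F\to G$ has *components*
$$\alpha_x:x_0\to x_1,\qquad \alpha_f:\alpha_yf_0\Rightarrow f_1\alpha_x,\qquad \alpha_\zeta:\alpha_g\circ\alpha_y\zeta_0\Rrightarrow\zeta_1\alpha_x\circ\alpha_f$$
such that
$$\alpha_\eta\bullet(\alpha_g\circ\alpha_yt_0)=(t_1\alpha_x\circ\alpha_f)\bullet\alpha_\zeta.\tag{1}$$

A 2-transfor $m:\alpha\to\beta$ has components
$$m_x:\alpha_x\Rightarrow\beta_x,\qquad m_f:f_1m_x\circ\alpha_f\Rrightarrow\beta_f\circ m_yf_0$$
such that the following square of 3-cells commutes. Interchange is used at its top right and bottom left corners.
$$
\begin{array}{ccc}
g_1m_x\circ\alpha_g\circ\alpha_y\zeta_0&\xrightarrow{\ g_1m_x\,\circ\,\alpha_\zeta\ }&\zeta_1\beta_x\circ f_1m_x\circ\alpha_f\\[4pt]
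{\scriptstyle m_g\,\circ\,\alpha_y\zeta_0}\Big\downarrow&&\Big\downarrow{\scriptstyle\zeta_1\beta_x\,\circ\, m_f}\\[4pt]
\beta_g\circ\beta_y\zeta_0\circ m_yf_0&\xrightarrow{\ \beta_\zeta\,\circ\, m_yf_0\ }&\zeta_1\beta_x\circ\beta_f\circ m_yf_0
\end{array}\tag{2}
$$

A 3-transfor $\Gamma:m\to n$ has components $\Gamma_x:m_x\Rrightarrow n_x$ such that
$$n_f\bullet(f_1\Gamma_x\circ\alpha_f)=(\beta_f\circ\Gamma_yf_0)\bullet m_f.\tag{3}$$

In addition, the component at an identity is an identity, and the component at a composite is a prescribed composite of whiskered components. We will not need those formulas.

The sub-3-category $\operatorname{Fun}(\mathcal A,\mathcal C)$ is defined by requiring the components at cells of positive dimension to be equivalences. Its underlying 3-groupoid is $\operatorname{Map}(\mathcal A,\mathcal C)$.

Call a transfor *pointwise invertible* if all components of it and of its iterated sources and targets are equivalences, including the components at objects. For functors this is no condition.

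### Transfors as functors

Since the tensor product is biclosed, oplax $k$-transfors on $\mathcal A$ correspond to functors $\theta^{(k)}\otimes\mathcal A\to\mathcal C$, and hence to functors
$$\mathcal A\to\operatorname{Fun}_{\mathrm{lax}}(\theta^{(k)},\mathcal C).$$
This correspondence is natural in $\mathcal A$ and respects sources and targets. In particular, the $j$-cells of $\operatorname{Fun}_{\mathrm{lax}}(\theta^{(k)},\mathcal C)$ are the oplax $k$-transfors on $\theta^{(j)}$.

The pointwise invertible ones form a sub-3-category $P_k$, because composites of whiskered equivalences are equivalences. Note that $P_0=\mathcal C$. Let $\partial P_0$ be the terminal 3-category, and define inductively
$$\partial P_k=P_{k-1}\times_{\partial P_{k-1}}P_{k-1},\qquad \partial=(\text{source},\text{target}):P_k\to\partial P_k.$$
By construction:

**(R)** *Functors $\mathcal A\to P_k$ are the pointwise invertible $k$-transfors on $\mathcal A$. For $k\ge1$, functors $\mathcal A\to\partial P_k$ are the parallel pairs of pointwise invertible $(k-1)$-transfors.*

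A transfor on $\theta^{(j)}$ is just a choice of the data above on the generating $j$-cell and its iterated sources and targets, subject to (1)–(3). This is the description of $\theta^{(k)}\otimes\theta^{(j)}$ as a computad [JS]. Thus a cell of $P_k$ or $\partial P_k$ consists of its boundary together with the entries of its column in the following table, down to the relevant row.

| | object $x$ | 1-cell $f$ | 2-cell $\zeta$ | 3-cell $t$ |
|---|---|---|---|---|
| $P_0$ | $x_0$ | $f_0$ | $\zeta_0$ | $t_0$ |
| $\partial P_1$ | $x_1$ | $f_1$ | $\zeta_1$ | $t_1$ |
| $P_1$ | $\alpha_x$ | $\alpha_f$ | $\alpha_\zeta$ | (1) for $\alpha$ |
| $\partial P_2$ | $\beta_x$ | $\beta_f$ | $\beta_\zeta$ | (1) for $\beta$ |
| $P_2$ | $m_x$ | $m_f$ | (2) for $m$ | |
| $\partial P_3$ | $n_x$ | $n_f$ | (2) for $n$ | |
| $P_3$ | $\Gamma_x$ | (3) | | |

All cells of $\mathcal C$ listed below the second row are required to be equivalences. The functor $\partial:P_k\to\partial P_k$ forgets one row. The source functor $s:P_k\to P_{k-1}$ forgets two.

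**Lemma 4.**

*(a) For $k=1,2,3$, the functor $s:P_k\to P_{k-1}$ is locally trivial.*

*(b) For $k=0,1,2,3$, the functor $\partial:P_k\to\partial P_k$ is a local fibration.*

*Proof.* We solve for the missing entries of the table using (E). Missing equations come from two cubes, each joining two copies of square (2).

*Cube I* joins the square for $\zeta$ to the square for $\eta$, by whiskerings of $t_0$ at the left corners and of $t_1$ at the right corners. Its left and right faces commute by interchange. Its top face is equation (1) for $\alpha$, composed with $g_1m_x$. Its bottom face is equation (1) for $\beta$, composed with $m_yf_0$.

*Cube II* joins the square for $m$ to the square for $n$, by whiskerings of $\Gamma_x$ at the top corners and of $\Gamma_y$ at the bottom corners. Its top and bottom faces commute by interchange. Its left face is equation (3) at $g$, composed with $\alpha_y\zeta_0$. Its right face is equation (3) at $f$, composed with $\zeta_1\beta_x$.

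If five faces of a cube commute and the four edges perpendicular to the sixth are invertible, then the sixth commutes, being isomorphic to the opposite face. In each use below, those four edges are whiskerings of invertible 3-cells.

**(a)** We are given a $j$-cell of $P_{k-1}$ and a lift of its boundary to $P_k$. We must fill in the two missing rows, uniquely if $j=3$.

*Case $k=1$.*

- $j=1$. Choose a weak inverse $e$ of $\alpha_x$ and an equivalence $\iota:1\Rightarrow e\alpha_x$. Put $f_1=\alpha_yf_0e$ and $\alpha_f=\alpha_yf_0\iota$.
- $j=2,3$. By (E), the functor $\varphi\mapsto\varphi\alpha_x\circ\alpha_f$ is an equivalence $\mathcal C(f_1,g_1)\to\mathcal C(\alpha_yf_0,g_1\alpha_x)$. Essential surjectivity gives $\zeta_1$ and an invertible $\alpha_\zeta$. Full faithfulness gives a unique $t_1$ satisfying (1).

*Case $k=2$.* By (E), $-\circ m_yf_0$ is an equivalence of categories.

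- $j=1$. Essential surjectivity gives $\beta_f$ and an invertible $m_f$. By two-out-of-three, $\beta_f$ is an equivalence.
- $j=2$. The three known sides of (2) are invertible, so full faithfulness gives an invertible $\beta_\zeta$ making (2) commute.
- $j=3$. There is nothing to choose. The bottom face of Cube I commutes because the other five do. Faithfulness then gives (1) for $\beta$.

*Case $k=3$.*

- $j=1$. Equation (3) determines an invertible $n_f$.
- $j=2$. In Cube II, the square for $n$ commutes because the other five faces do.
- $j=3$. There is nothing to choose or check.

**(b)** For $k=0$, lift identities to identities. For $k\ge1$, we are given an equivalence $\zeta:f\Rightarrow g$ (if $j=2$) or $t:\zeta\Rrightarrow\eta$ (if $j=3$) in $\partial P_k$, and a lift of its source to $P_k$. We must fill in the missing row for this cell and its target. The resulting lift is automatically an equivalence: its image under $s$ is one, and $s$ reflects equivalences by (a) and Lemma 1.

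If $j=3$, then $t_0$ and $t_1$ are invertible. If $j=2$, then $\zeta_0$ and $\zeta_1$ are equivalences, so $R=(-\circ\alpha_y\zeta_0)$ is an equivalence of categories by (E).

*Case $k=1$.*

- $j=2$. Essential surjectivity of $R$ gives $\alpha_g$ and an invertible $\alpha_\zeta$. By two-out-of-three, $\alpha_g$ is an equivalence.
- $j=3$. Equation (1) determines an invertible $\alpha_\eta$.

*Case $k=2$.*

- $j=2$. The three known sides of (2) are invertible, so full faithfulness of $R$ gives an invertible $m_g$ making (2) commute.
- $j=3$. In Cube I, the square for $\eta$ commutes because the other five faces do.

*Case $k=3$.*

- $j=2$. The left face of Cube II commutes because the other five do. Faithfulness of $R$ then gives (3) at $g$.
- $j=3$. There is nothing to choose or check. ∎

## 5. Proof of the theorem

Put $\mathcal L=\operatorname{Map}^L(\theta^{(1)},\mathcal C)$. Let $\mathcal Q\subseteq\operatorname{Fun}(\mathrm{Adj},\mathcal C)$ be the preimage of $\mathcal L$ under restriction to $l$. We show that the restriction $E:\mathcal Q\to\mathcal L$ is a trivial fibration, and then that $\mathcal Q=\operatorname{Map}(\mathrm{Adj},\mathcal C)$.

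Evaluation at an object is a functor and so preserves equivalences. Hence all cells of $\mathcal L$ are pointwise invertible. So are all cells of $\mathcal Q$, because $\mathrm{Adj}$ and $\theta^{(1)}$ have the same objects.

Let $\xi$ be a $k$-cell of $\mathcal L$, where $0\le k\le3$. If $k\geq1$, suppose we are given parallel lifts $\sigma,\tau\in\mathcal Q$ of its source and target. By (R), these data form a commutative square
$$
\begin{array}{ccc}
\theta^{(1)}&\xrightarrow{\quad\xi\quad}&P_k\\[2pt]
{\scriptstyle l}\Big\downarrow&&\Big\downarrow{\scriptstyle\partial}\\[2pt]
\mathrm{Adj}&\xrightarrow{\ (\sigma,\tau)\ }&\partial P_k
\end{array}
$$
where, for $k=0$, the bottom arrow is the unique functor to the terminal 3-category.

Regard $\xi$ as a 1-cell of $P_k$. Its image under $s^k:P_k\to P_0=\mathcal C$ is an object of $\mathcal L$, that is, a left adjoint in $\mathcal C$. By Lemmas 4(a) and 1, $\xi$ is a left adjoint in $P_k$. By Lemma 4(b) and Proposition 3, the square has a diagonal filler $\mathrm{Adj}\to P_k$. By (R), this filler is a $k$-cell of $\mathcal Q$ that lifts $\xi$ and has the prescribed boundary.

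A 3-transfor with given boundary is determined by its components at $X$ and $Y$, so $E$ is injective on parallel 3-cells. Thus $E$ is a trivial fibration.

Since $\mathcal L$ is a 3-groupoid, Lemma 1 shows that $\mathcal Q$ is one too. Hence $\mathcal Q\subseteq\operatorname{Map}(\mathrm{Adj},\mathcal C)$. Conversely, restriction preserves equivalences and sends coherent adjunctions to left adjoints, so $\operatorname{Map}(\mathrm{Adj},\mathcal C)\subseteq\mathcal Q$. Therefore $E_l=E$ is a trivial fibration, and in particular a weak equivalence. ∎
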